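\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{coro}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[thm]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\DD}{\mathrm{D}}
\newcommand{\act}{\mathbin{.}}
\newcommand{\pair}[2]{\left\langle #1, #2 \right\rangle}
\newcommand{\Evol}{\mathcal{E}}
\newcommand{\Con}{\mathcal{C}}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\Tor}{Tor}

\title{An elementary derivation of the\\ Clebsch--Euler--Lagrange equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Diez and Rudolph showed that the Clebsch--Lagrange variational principle on a
Fr\'echet manifold is equivalent to a covariant evolution equation together with
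a momentum map constraint. We give a short proof of this theorem. The connection
cancels from the evolution equation before any curve is varied. The ordinary
chain rule then gives one identity between real functions of time, and both
implications follow from it. The proof uses no manifold of paths and no covariant
calculus of variations. As a result, the hypothesis of a local addition can be
dropped, and the theorem holds on every locally convex manifold with a
torsion-free connection.
\end{abstract}

\tableofcontents

\section{Introduction}

When a gauge theory is split into space and time, the time component of the gauge
potential becomes a multiplier with values in the Lie algebra of the gauge group.
It enters the action by shifting the velocity along the gauge orbit. Motivated by
the optimal control problem of \cite{GR}, Diez and Rudolph \cite{DR} studied
actions of this type under the name \emph{Clebsch--Lagrange principle}. Their
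main theorem \cite[Theorem~2.1]{DR} describes the stationary curves by an
evolution equation and a constraint. Their Hamiltonian picture and their
treatment of the Yang--Mills--Higgs and Einstein equations rest on it.

The proof in \cite{DR} is covariant throughout. A local addition makes the space
of paths a manifold. The variation of the velocity is then computed in the second
tangent bundle, by pulling back the connection, the soldering form and its
exterior covariant derivative to the parameter plane. In this paper, we show that
these constructions can be avoided. The connection serves to write the evolution
equation down, but the equation does not depend on it, and so the variational
argument need not involve it. We proceed as follows:
\begin{enumerate}
  \item Observe that the three Christoffel terms in the evolution equation add up
    to zero.
  \item Apply the chain rule in a chart. The result is an identity between
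    intrinsically defined real functions of time, so it holds along the whole
    curve. Its integral shows that the equations imply stationarity.
  \item For the converse, insert one explicit variation for which the first
    variation is the integral of a weighted square.
\end{enumerate}

The individual manipulations are classical. The closest earlier work is that of
Holm, Trouv\'e and Younes \cite{HTY}, who vary the same action in a single chart.
We also use an observation of Gamboa Sarav\'i and Solomin \cite{GS} and test
variations of the kind used by Vallejo \cite{V}. Our contribution is to arrange
these ingredients into a complete proof of the global covariant theorem that
needs only the basic rules of differentiation and has fewer hypotheses.
Section~\ref{sec:relation} gives the comparison in detail.

\section{Clebsch--Lagrange variational principle}

Let a Lie group $G$ with Lie algebra $\g$ act smoothly on a manifold $Q$. Both
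may be modeled on arbitrary Hausdorff locally convex spaces, which includes the
Fr\'echet setting of \cite{DR}. Smoothness is meant in the sense of
\cite{Hamilton,Neeb}. From this calculus we use the chain rule and the symmetry
of second derivatives. We write $\xi_*(q) = \xi \act q$ for the fundamental
vector field of $\xi \in \g$, and $\pair{\cdot}{\cdot}$ for the evaluation of a
linear functional on a vector.

\subsection{Clebsch--Lagrangian picture}

Fix a smooth function $L\colon TQ \times \g \to \R$ and an interval $I = [0,T]$
with $T>0$. The action of a smooth curve $(q,\xi)\colon I \to Q \times \g$ is
\begin{equation}\label{eq:action}
  S[q,\xi] = \int_0^T L(q, v, \xi) \, \dd t,
  \qquad v = \dot q + \xi \act q .
\end{equation}
A \emph{variation} of $(q,\xi)$ is a smooth map
$(t,\varepsilon) \mapsto (q_\varepsilon(t), \xi_\varepsilon(t))$ on
$I \times (-a,a)$, for some $a>0$, that equals $(q,\xi)$ at $\varepsilon = 0$. It
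is \emph{proper} if $q_\varepsilon(0)$ and $q_\varepsilon(T)$ do not depend on
$\varepsilon$. The symbol $\delta$ stands for $\partial_\varepsilon$ at
$\varepsilon = 0$. Along a variation, $L$ is a smooth real function of
$(t,\varepsilon)$, so $\delta S = \int_0^T \delta L \, \dd t$. The curve
$(q,\xi)$ \emph{solves the Clebsch--Lagrange problem} if $\delta S = 0$ for every
proper variation.

All derivatives of $L$ are evaluated at $(q,v,\xi)$. The derivative along the
fibers of $TQ$ is denoted by $p = \partial L/\partial \dot q$, and the derivative
along $\g$ by $\partial L/\partial \xi$. Both are intrinsic. In a chart, whose
domain we identify with an open subset $U$ of the model space $V$, we also have
the ordinary derivative $\partial_1 L$ in the base point and the ordinary
derivative $\xi_*'$ of $\xi_*\colon U \to V$ at $q$. Since $L$ is smooth, so is
the function $(t,X) \mapsto \pair{p(t)}{X}$. Writing $\pair{\dot p}{X}$ for its
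$t$-derivative, the chain rule gives
\begin{equation}\label{eq:product}
  \frac{\dd}{\dd t} \pair{p}{Y} = \pair{\dot p}{Y} + \langle p, \dot Y \rangle
\end{equation}
for every smooth curve $Y$ in $V$.

To state the theorem, we need a linear connection $K\colon T(TQ) \to TQ$. This
map is linear for both vector bundle structures of $T(TQ)$ and is the identity on
vertical vectors. In a chart it therefore has the form
\[
  K(x,w,X,Z) = \bigl(x, Z + \Gamma_x(X,w)\bigr)
\]
with $\Gamma_x$ bilinear. Its torsion is $\Tor(X,Y) = \Gamma(X,Y) - \Gamma(Y,X)$.
The connection defines the covariant derivative $\nabla$ of vector fields, and the
covariant derivative $\DD Y/\dd t = \dot Y + \Gamma(\dot q, Y)$ of a vector field
$Y$ along $q$. The dual derivative is determined by the Leibniz rule
\begin{equation}\label{eq:dual}
  \pair{\frac{\DD p}{\dd t}}{Y}
    = \frac{\dd}{\dd t}\pair{p}{Y} - \pair{p}{\frac{\DD Y}{\dd t}} .
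\end{equation}
Finally, $\pair{\partial L/\partial q}{X}$ is the derivative of $L$ along the
horizontal lift of $X$ to $v$, which in the chart is $(X, -\Gamma(X,v))$. Thus,
in a chart, the definitions read
\begin{subequations}\label{eq:local}
\begin{align}
  \pair{\frac{\DD p}{\dd t}}{X}
    &= \pair{\dot p}{X} - \pair{p}{\Gamma(\dot q, X)}, \label{eq:local:a}\\
  \pair{p}{\nabla_X \xi_*}
    &= \pair{p}{\xi_*' X} + \pair{p}{\Gamma(X, \xi \act q)}, \label{eq:local:b}\\
  \pair{\frac{\partial L}{\partial q}}{X}
    &= \pair{\partial_1 L}{X} - \pair{p}{\Gamma(X, v)}. \label{eq:local:c}
\end{align}
\end{subequations}

\begin{thm}\label{thm:main}
Let $Q$ be a locally convex $G$-manifold with a torsion-free linear connection,
and let $L\colon TQ \times \g \to \R$ be smooth. For a smooth curve
$(q,\xi)\colon I \to Q \times \g$, the following are equivalent:
\begin{enumerate}
  \item[\textup{(i)}] The curve solves the Clebsch--Lagrange problem.
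  \item[\textup{(ii)}] The Clebsch--Euler--Lagrange equations
  \begin{subequations}\label{eq:CEL}
  \begin{align}
    \frac{\DD p}{\dd t} - \pair{p}{\nabla \xi_*} - \frac{\partial L}{\partial q}
      &= 0, \label{eq:CEL:evol}\\
    \pair{p}{\zeta \act q} + \pair{\frac{\partial L}{\partial \xi}}{\zeta}
      &= 0 \qquad (\zeta \in \g) \label{eq:CEL:con}
  \end{align}
  \end{subequations}
  hold on $I$, where $\pair{p}{\nabla \xi_*}$ is the functional
  $X \mapsto \pair{p}{\nabla_X \xi_*}$.
\end{enumerate}
\end{thm}

\begin{proof}
Denote the left-hand sides of \eqref{eq:CEL:evol} and \eqref{eq:CEL:con} by
$\Evol$ and $\pair{\Con}{\zeta}$.

\emph{Step 1.} Work in a chart, and subtract \eqref{eq:local:b} and
\eqref{eq:local:c} from \eqref{eq:local:a}. Because $v - \xi \act q = \dot q$,
the Christoffel terms add up to
$\pair{p}{\Gamma(X,\dot q) - \Gamma(\dot q,X)} = 0$. Hence
\begin{equation}\label{eq:flat}
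  \pair{\Evol}{X} = \pair{\dot p}{X} - \pair{p}{\xi_*' X} - \pair{\partial_1 L}{X}.
\end{equation}

\emph{Step 2.} Take any variation and any $t \in I$. In a chart around $q(t)$,
the chain rule and the symmetry of second derivatives give the first line below,
and \eqref{eq:product} and \eqref{eq:flat} give the second:
\begin{align}
  \delta L
    &= \pair{\partial_1 L}{\delta q}
      + \pair{p}{\frac{\dd}{\dd t}\delta q + \xi_*' \, \delta q + \delta\xi \act q}
      + \pair{\frac{\partial L}{\partial \xi}}{\delta \xi} \notag\\
    &= \frac{\dd}{\dd t}\pair{p}{\delta q}
      - \pair{\Evol}{\delta q} + \pair{\Con}{\delta \xi}. \label{eq:central}
\end{align}
Neither $\delta L$ nor the last line refers to the chart, so \eqref{eq:central}
holds on all of $I$. For a proper variation, integration yields
\begin{equation}\label{eq:first}
  \delta S = \int_0^T
    \bigl( \pair{\Con}{\delta \xi} - \pair{\Evol}{\delta q} \bigr) \, \dd t .
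\end{equation}
Thus (ii) implies (i).

\emph{Step 3.} Assume (i). Let $I_0$ be a relatively open subinterval of $I$ that
$q$ maps into a chart domain $U \subseteq V$. Fix $X \in V$ and $\zeta \in \g$,
and consider the smooth real function $r = \pair{\Con}{\zeta} - \pair{\Evol}{X}$
on $I_0$. Choose a smooth function $b \geq 0$ with compact support in
$I_0 \cap (0,T)$. Put
\[
  q_\varepsilon = q + \varepsilon \, b r \, X, \qquad
  \xi_\varepsilon = \xi + \varepsilon \, b r \, \zeta
  \qquad \text{on } I_0,
\]
and leave $(q,\xi)$ unchanged elsewhere. As the support of $b$ is compact,
$q_\varepsilon(I_0) \subseteq U$ for small $|\varepsilon|$, and we obtain a proper
variation. By \eqref{eq:first},
\[
  0 = \delta S = \int_{I_0} b \, r^2 \, \dd t .
\]
Since $b$ can be chosen positive at any given point of $I_0 \cap (0,T)$,
continuity gives $r = 0$ on $I_0$. Taking $\zeta = 0$ and then $X = 0$, we get
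$\Evol = 0$ and $\Con = 0$ on $I_0$. Such intervals cover $I$, so (ii) holds.
\end{proof}

\begin{remark}[The setting of Diez and Rudolph]
Theorem~\ref{thm:main} contains \cite[Theorem~2.1]{DR}. There, the functionals in
\eqref{eq:CEL} are assumed to lie in a chosen bundle $T^*Q$ and a chosen space
$\g^*$, which embed into the respective duals, and $T^*Q$ carries the connection
obeying \eqref{eq:dual}. Under these assumptions, \eqref{eq:CEL} is exactly their
system.

Condition (i) is also the same, since stationarity is tested in \cite{DR} on
smooth perturbations of the curve. When $Q$ has a local addition, one may instead
speak of critical points on the manifold of paths. This makes no difference,
because the smooth curves in $C^\infty(I,Q)$ are precisely the families that are
jointly smooth in $(t,\varepsilon)$, see \cite[Theorem~4.2.2]{GN}. That fact only
translates between the two formulations and plays no part in the proof.
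\end{remark}

\begin{remark}[The role of the connection]
The symmetry of $\Gamma$ is used once, in Step~1. For an arbitrary linear
connection, the Christoffel terms add up to $\pair{p}{\Tor(X,\dot q)}$. The
theorem therefore remains true with $\pair{p}{\Tor(\,\cdot\,,\dot q)}$ in place
of $0$ on the right-hand side of \eqref{eq:CEL:evol}.

If no connection is given, define $\Evol$ in each chart by \eqref{eq:flat}.
Steps~2 and~3 then show that (i) holds if and only if $\Evol$ and $\Con$ vanish
in every chart, and if and only if
\[
  \delta L = \frac{\dd}{\dd t}\pair{p}{\delta q}
\]
for every variation. In classical mechanics, this relation is known as Lagrange's
central equation \cite{Hamel}.
\end{remark}

\subsection{Momentum map constraint}

Along the curve, define $J$ by $\pair{J}{\zeta} = \pair{p}{\zeta \act q}$. This
is the value at $(q,p)$ of the momentum map of the cotangent lift, whenever that
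map exists. The constraint \eqref{eq:CEL:con} then reads
$J = -\partial L/\partial \xi$. Since \eqref{eq:central} holds for variations
that need not be proper, it also gives the time dependence of $J$ by Noether's
argument. The following is a Lagrangian form of the transport laws in
\cite[Section~2.2]{DR} and \cite[Section~4]{HTY}.

\begin{coro}
Suppose that $L(g \cdot q, g \act v, \Ad_g \xi) = L(q,v,\xi)$ for all $g \in G$,
where $g \act v$ denotes the lifted action on $TQ$. If $(q,\xi)$ satisfies the
evolution equation \eqref{eq:CEL:evol}, then
\[
  \frac{\dd}{\dd t}\pair{J}{\zeta}
    = \pair{J + \frac{\partial L}{\partial \xi}}{[\xi,\zeta]}
  \qquad (\zeta \in \g).
\]
In particular, $J$ is constant along solutions of the Clebsch--Lagrange problem.
\end{coro}

\begin{proof}
Let $g_\varepsilon$ be a smooth curve in $G$ that passes through the identity
with velocity $\zeta$. The variation $q_\varepsilon = g_\varepsilon \cdot q$,
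$\xi_\varepsilon = \Ad_{g_\varepsilon} \xi$ has
$v_\varepsilon = g_\varepsilon \act v$, so $\delta L = 0$. Now insert
$\Evol = 0$, $\delta q = \zeta \act q$ and $\delta \xi = [\zeta,\xi]$ into
\eqref{eq:central}.
\end{proof}

\subsection{Relation to earlier derivations}\label{sec:relation}

The only earlier proof of the theorem on general Fr\'echet manifolds that we know
is the one in \cite{DR}. Each of its constructions is replaced here by something
more elementary. Its covariant variation of the effective velocity, with the
pulled-back torsion identity, gives way to the cancellation in Step~1 and
ordinary differentiation in Step~2. Its appeal to arbitrary tangent vectors of the
path manifold gives way to the explicit variation in Step~3, which lives in one
chart and yields both equations at once. This is why the local addition
disappears. A footnote in \cite{DR} suggests removing that hypothesis by means of
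diffeology, which turns out to be unnecessary.

The action \eqref{eq:action} occurs, with the opposite sign of $\xi$, in the
theory of metamorphosis. The first line of Step~2 and the chart form of the
equations are in \cite[Section~3]{HTY}, where all computations are assumed to
take place in one chart and no connection appears. For Lagrangians that are
quadratic in $v$, see also \cite{GHR}. For ordinary Lagrangians, Gamboa Sarav\'i
and Solomin \cite{GS} derive the covariant Euler--Lagrange equation with its
torsion term by a covariant variation, and remark that its coordinate form does
not depend on the connection. Step~1 is the counterpart of that remark for the
effective velocity, used here as the starting point.

One could also regard $\xi$ as a configuration variable, as in
\cite[Section~2.3]{DR}, and invoke a general Euler--Lagrange theorem.
Vallejo \cite[Section~3]{V} proves such a theorem on open subsets of Fr\'echet
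spaces and indicates its extension to manifolds with a local addition. As here,
he defines stationarity through smooth families and tests with scalar multiples
of a fixed vector. His proof passes through a du Bois-Reymond lemma for curves of
functionals and a product rule based on the Banach--Steinhaus theorem. Neither is
needed above, because $\pair{p(t)}{X}$ is jointly smooth from the outset. No
patching of charts is needed either, because \eqref{eq:central} is an identity
between globally defined functions.

\begin{thebibliography}{99}

\bibitem{DR}
T.~Diez and G.~Rudolph,
\emph{Clebsch-Lagrange variational principle and geometric constraint analysis of
relativistic field theories}, arXiv:1812.04695.

\bibitem{GS}
R.~E. Gamboa Sarav\'i and J.~E. Solomin,
\emph{On the global version of Euler-Lagrange equations},
arXiv:math-ph/0305045.

\bibitem{GHR}
F.~Gay-Balmaz, D.~D. Holm and T.~S. Ratiu,
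\emph{Geometric dynamics of optimization}, arXiv:0912.2989.

\bibitem{GR}
F.~Gay-Balmaz and T.~S. Ratiu,
\emph{Clebsch optimal control formulation in mechanics},
J. Geom. Mech. \textbf{3} (2011), 41--79.

\bibitem{GN}
H.~Gl\"ockner and K.-H. Neeb,
\emph{Infinite-Dimensional Lie Groups}, arXiv:2602.12362.

\bibitem{Hamel}
G.~Hamel, \emph{Theoretische Mechanik}, Springer, Berlin, 1949.

\bibitem{Hamilton}
R.~S. Hamilton,
\emph{The inverse function theorem of Nash and Moser},
Bull. Amer. Math. Soc. (N.S.) \textbf{7} (1982), 65--222.

\bibitem{HTY}
D.~D. Holm, A.~Trouv\'e and L.~Younes,
\emph{The Euler-Poincar\'e theory of metamorphosis}, arXiv:0806.0870.

\bibitem{Neeb}
K.-H. Neeb,
\emph{Towards a Lie theory of locally convex groups},
Japan. J. Math. \textbf{1} (2006), 291--468.

\bibitem{V}
J.~A. Vallejo,
\emph{A global variational calculus on Fr\'echet manifolds and the Lagrangian
structure of the Einstein evolution equations}, arXiv:2608.08987.

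\end{thebibliography}

\end{document}
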